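\documentclass[11pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{q}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\pa}{\partial}
\newcommand{\re}{\operatorname{Re}}
\numberwithin{equation}{section}

\title{Exact Lagrangian fillings and a cubic generating family}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give an elementary proof of the theorem of Ekholm, Honda, and K\'alm\'an that the Legendrian $(2,n)$-torus link has at least $\lfloor 2^{n+1}/3\rfloor$ exact Lagrangian fillings which are smoothly isotopic but pairwise not exact Lagrangian isotopic. Each filling has an explicit cubic generating family, determined by a $3$-coloring of a polygon, and a saddle point argument in Euclidean space tells the fillings apart. No holomorphic curves, flow trees, or sheaves are used.
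\end{abstract}

\maketitle

\section{Introduction}

The aim of this note is to prove the theorem of Ekholm--Honda--K\'alm\'an \cite{EHK} on non-isotopic exact Lagrangian fillings by finite-dimensional calculus.

\subsection{Preliminaries}

Let $\alpha_0=dz-y\,dx$ be the standard contact form on $\R^3$ and let $\lambda=e^t\alpha_0$ on $\R\times\R^3$. An \emph{exact Lagrangian filling} of an oriented Legendrian link $\Lambda\subset\R^3$ is an oriented embedded surface $L\subset\R\times\R^3$ with two properties: $L$ is the union of a compact surface and a cylinder $[t_0,\infty)\times\Lambda$, and $\lambda|_L=df$ for a function $f$ that vanishes on the cylinder. Isotopies of fillings are stationary outside a compact set.

For $n\ge1$, let $\Lambda_n$ be the Legendrian $(2,n)$-torus link of \cite[Figure~2]{EHK}, i.e., the Legendrian closure of the positive $2$-strand braid $\sigma^n$. References to \cite{EHK} follow the numbering of the version of December 2012.

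\subsection{Main results}

\begin{thm}[{\cite[Theorem 1.6]{EHK}}]\label{thm:main}
Set $A_n=(2^{n+1}+(-1)^n)/3$. The link $\Lambda_n$ has $A_n$ exact Lagrangian fillings of genus $\frac{n-1}2$ if $n$ is odd, and $A_n-1$ exact Lagrangian fillings of genus $\frac{n-2}2$ if $n$ is even, such that any two are smoothly isotopic and no two are isotopic through exact Lagrangian fillings.
\end{thm}

To each triangulation $T$ of an $(n+2)$-gon we attach a filling $L_T$, which we view inside $T^*\C$. To two corners $a,b$ of the polygon we attach a class of curves $\gamma$ in $\C$, called \emph{$ab$-lines} (Definition~\ref{def:line}), with conormals $N_\gamma\subset T^*\C$. If $ab$ is a diagonal of $T$, then $L_T$ visibly misses one of these conormals. Now color the corners with three colors so that every triangle of $T$ gets all three. Theorem~\ref{thm:main} follows by counting colorings, once we know the following.

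\begin{thm}\label{thm:intersect}
If the corners $a$ and $b$ have the same color, then $\phi(L_T)\cap N_\gamma\neq\varnothing$ for every $ab$-line $\gamma$ and every compactly supported Hamiltonian diffeomorphism $\phi$ of $T^*\C$.
\end{thm}

Here is the idea. The coloring gives a map $Q\colon\C\to\C$ such that $L_T$ is generated by the cubic
\[
F(q,v)=\tfrac12\re\bigl(v^3-3Q(q)v\bigr),\qquad v\in\C.
\]
As a function of $v$, this has three valleys. When $q$ goes to infinity toward a corner, the pass between two of the valleys sinks to $-\infty$, and the color of the corner says which two. If both ends of $\gamma$ have the same color, then the third valley stays cut off from the others along all of $\gamma$. This forces a critical point, that is, an intersection with $N_\gamma$.

\subsection{Earlier work}

In \cite{EHK} the fillings are distinguished by augmentations of Legendrian contact homology. These are computed with the main technical result of that paper, a flow tree formula for cobordism maps \cite[Theorem 1.5]{EHK} which builds on the analysis in \cite{E}. We bypass that formula and do not give a new proof of it. The bound in Theorem~\ref{thm:main} was later raised to the Catalan number by Pan \cite{P}, using augmentations with twisted coefficients, and by Shende--Treumann--Williams--Zaslow \cite{STWZ}, using the sheaf quantization of fillings. Our argument gives the bound of \cite{EHK}, not this larger one.

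Several of our ingredients are known. The surfaces $L_T$ are those of Treumann--Zaslow \cite[Section 2.3]{TZ}; see \cite{H} for their comparison with the fillings of \cite{EHK}. Colorings also appear in \cite{TZ}, where sheaves are described by colorings with points of $\mathbb{P}^1$; three colors correspond to the field with two elements. The cubic is the usual generating family of the $D_4^-$ front singularity. Generating families of Lagrangian fillings are studied in \cite{ST,BST,Li}, and Seidel \cite{Se} distinguished Lagrangians by intersecting them with a third one. Lemma~\ref{lem:compose} is the broken geodesic method of Chaperon \cite{Ch} and Sikorav \cite{Si}, and Lemma~\ref{lem:saddle} is a form of Rabinowitz's saddle point theorem \cite{R}. What appears to be new is the global cubic family built from a coloring, together with its use in Theorem~\ref{thm:intersect}.

We prove all of these ingredients in the form needed. Apart from textbook facts, we quote only the equivalence of two standard diagrams of $\Lambda_n$, stated in Section~\ref{sub:sympl}.

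\vskip.1in\noindent
\emph{Outline of the paper.} Section~\ref{sec:fillings} constructs the fillings and the smooth isotopies between them. Section~\ref{sec:colorings} counts colorings and constructs the map $Q$. Theorem~\ref{thm:intersect} is proved in Section~\ref{sec:intersect} and Theorem~\ref{thm:main} in Section~\ref{sec:distinguish}.

\section{Lagrangian fillings from triangulations}\label{sec:fillings}

In this section we construct the surfaces $L_T$ in $T^*\C$ and then transfer them to $\R\times\R^3$. Put $m=n+2$ and label the corners of a convex $m$-gon counterclockwise by $a\in\Z/m$. A \emph{triangulation} $T$ cuts the polygon into $n$ triangles along disjoint diagonals. We write $q=q_1+iq_2=re^{i\theta}$ for the coordinate on $\C$ and set $\theta_a=2\pi a/m$.

\subsection{Gluing half-planes}

Let $G$ be the planar metric tree dual to $T$. It has a trivalent \emph{node} for each triangle, an edge of length $1$ for each diagonal, and a half-infinite edge for each side of the polygon. The edges dual to the sides and diagonals at a corner $a$ form a line $G_a\subset G$.

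For each $a$, take a half-plane
\[
H_a=\{\zeta_a=h+is \mid h\ge0,\ s\in\R\}
\]
and glue its boundary isometrically to $G_a$, so that $s\to+\infty$ along the edge dual to the side from $a$ to $a+1$. The result $\Sigma$ is homeomorphic to a plane, and we give it the following complex charts. Across an edge between $H_a$ and $H_b$, the coordinate $\zeta_a$ continues as $-\zeta_b$ plus an imaginary constant. At a node $\nu$ three half-planes meet, and we use a \emph{standard chart} $(\zeta_a-\zeta_a(\nu))^{2/3}$.

Thus, away from the nodes, the two-valued function $\pm h$ consists locally of two smooth functions with nonzero differentials. Across an edge, $h$ continues as $-h$.

\begin{lemma}\label{lem:plane}
One can identify $\Sigma$ with $\C$ by a diffeomorphism so that:
\begin{enumerate}
\item the nodes are the points $j=1,\dots,n$, and $q-j$ is a standard chart near $j$;
\item outside a compact set, $H_a$ is the sector $|\theta-\theta_a|\le\pi/m$, and there
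\begin{equation}\label{eq:end}
h+i\psi_a(s)=r^2e^{im(\theta-\theta_a)/2},
\end{equation}
where $\psi_a$ is a diffeomorphism of $\R$ with $\psi_a'=1$ near $\pm\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $s_-\le s_+$ be the positions of the first and last nodes on $G_a$, and choose $\psi_a$ with $\psi_a(s)=s-s_\pm$ for $\pm s\gg0$. Then \eqref{eq:end} defines a map from $H_a$ onto the sector. Far out on the edge between $H_a$ and $H_{a+1}$, each side of \eqref{eq:end} for $a$ continues to minus the same side for $a+1$. So these maps fit together into an orientation-preserving diffeomorphism between neighborhoods of infinity. Extend it over the remaining disk. Finally, any two collections of $n$ disjoint, positively parametrized disks in $\C$ differ by a compactly supported diffeomorphism, so we can also arrange (1).
\end{proof}

From now on $\Sigma=\C$. Near infinity $h=r^2|\cos(m\theta/2)|$, independently of $T$.

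\subsection{The surfaces $L_T$}

Give $T^*\C=\R^4$ the Liouville form $\beta=\frac12(q\cdot dp-p\cdot dq)$. Setting $dh=0$ at the nodes, define
\[
L_T=\{(q,p)\in T^*\C \mid p=\pm dh(q)\}.
\]

\begin{lemma}\label{lem:surfaces}
Each $L_T$ is an oriented embedded surface of genus $\lfloor\frac{n-1}2\rfloor$, and $\beta|_{L_T}$ has a compactly supported primitive. Any two of these surfaces are related by a smooth isotopy which is stationary outside a compact set.
\end{lemma}

\begin{proof}
Write covectors as $\re(w\,dq)$ with $w\in\C$. Then
\[
L_T=\{w^2=P_T(q)\},\qquad P_T=(\pa_{q_1}h-i\pa_{q_2}h)^2.
\]
Away from the nodes $P_T$ is smooth and nonzero. Near the node $j$ we have $h=|\re (q-j)^{3/2}|$, so $P_T=\frac94(q-j)$. Hence $L_T$ is embedded and is a double cover of $\C$ with $n$ branch points, which orients it. It is connected and has Euler characteristic $2-n$, with one end for $n$ odd and two for $n$ even. This gives the genus.

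Let $f=\pm h$ on the sheet $p=\pm dh$. Over a neighborhood of a node $f=\re(2w/3)^3$, so $f$ is smooth on $L_T$, and $df=p\cdot dq$. Therefore $\frac12q\cdot p-f$ is a primitive of $\beta|_{L_T}$. It vanishes near infinity, where $h$ is homogeneous of degree $2$.

For two triangulations, $P_{T'}/P_T$ extends to a smooth nowhere zero function on $\C$ which equals $1$ near infinity. It is therefore $e^{2u}$ for a compactly supported function $u\colon\C\to\C$. The maps $(q,w)\mapsto(q,e^{\kappa u(q)}w)$, $0\le\kappa\le1$, move $L_T$ to $L_{T'}$.
\end{proof}

\begin{defn}\label{def:line}
Let $a\ne b$ be corners. An \emph{$ab$-line} is a smooth embedding $\gamma\colon\R\to\C$ with $\gamma(t)=|t|e^{i\theta_a}$ for $t\ll0$ and $\gamma(t)=te^{i\theta_b}$ for $t\gg0$. Its \emph{conormal} is
\[
N_\gamma=\{(\gamma(t),p)\in T^*\C \mid t\in\R,\ p(\gamma'(t))=0\}.
\]
\end{defn}

\begin{lemma}\label{lem:disjoint}
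If $ab$ is a diagonal of $T$, then $L_T\cap N_\gamma=\varnothing$ for some $ab$-line $\gamma$.
\end{lemma}

\begin{proof}
In $H_a$, take a graph $s=s(h)$, $h\ge0$, which starts at the midpoint of the edge dual to $ab$, with $s(h)$ constant for small $h$ and equal to $\psi_a^{-1}(0)$ for large $h$. Do the same in $H_b$. By \eqref{eq:end}, the union of the two graphs can be parametrized as an $ab$-line. It avoids the nodes, and $\pm h$ has nonzero derivative along it.
\end{proof}

\subsection{From $T^*\C$ to the symplectization}\label{sub:sympl}

We use the following fact about diagrams: the Legendrian satellite of the standard Legendrian unknot with pattern the closed braid $\sigma^{n+2}\subset J^1S^1$ is Legendrian isotopic to $\Lambda_n$. See \cite[Section 2.2]{CN} or \cite[Section 2.3.1]{TZ}.

\begin{lemma}\label{lem:transfer}
There is a symplectic embedding $\iota\colon\R\times\R^3\to T^*\C$, whose image contains all the $L_T$ and the isotopies of Lemma~\ref{lem:surfaces}, such that each $\iota^{-1}(L_T)$ is an exact Lagrangian filling of $\Lambda_n$.
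\end{lemma}

\begin{proof}
The manifold $(\R^4-\{0\},\beta)$ is the symplectization of the standard contact sphere $S^3$, viewed as the set of rays from the origin. Near infinity, all the $L_T$ agree with the cone over a single Legendrian link $\Lambda\subset S^3$.

The rays outside the fiber $\{q=0\}$ are parametrized by $\{r=1\}$, where $\beta=dz-p_\theta\,d\theta$ with $z=\frac12q\cdot p$. This is a copy of $J^1S^1$ in $S^3$. Its zero section is the great circle $\{p=0\}$, the standard unknot. The front of $\Lambda$ is $z=\pm\cos(m\theta/2)$, a closed $2$-strand braid with $n+2$ crossings and with both strands oriented the same way. Hence $\Lambda$ is Legendrian isotopic to $\Lambda_n$, after reversing the orientations of all the $L_T$ if necessary.

Choose $q_0\in\C$ so far out that all our surfaces, including those in the isotopies, meet the fiber over $q_0$ in the same two nonzero covectors. Let $D$ be the cotangent lift of a compactly supported diffeomorphism of $\C$ that takes $q_0$ to $0$. It preserves $p\cdot dq$ and the ends of the surfaces, so $\beta|_{D(L_T)}$ still has a compactly supported primitive. After $D$ is applied, all the surfaces miss some closed ray $\rho$ from the origin in the fiber $\{q=0\}$.

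The complement of a point in $S^3$ is the standard $\R^3$, a Legendrian isotopy of links can be made to miss a point, and Legendrian isotopies are ambient \cite[Sections 2.1 and 2.6]{G}. So there is a coorientation-preserving contactomorphism $\R^3\to S^3-\{\rho\}$ that takes $\Lambda_n$ to $\Lambda$. It lifts to a diffeomorphism $\iota_0\colon\R\times\R^3\to\R^4-\rho$ with $\iota_0^*\beta=\lambda$, which takes cylinders to cones. Put $\iota=D^{-1}\circ\iota_0$.
\end{proof}

\section{Colorings and generating families}\label{sec:colorings}

In this section we count colorings and turn them into generating families. Let $\omega=e^{2\pi i/3}$.

\subsection{Colorings}

\begin{defn}
A \emph{coloring} is a surjective map $\chi\colon\Z/m\to\{1,\omega,\omega^2\}$ with $\chi(a)\ne\chi(a+1)$ for all $a$. It is \emph{compatible} with $T$ if the ends of every diagonal of $T$ have different colors. Two colorings are \emph{equivalent} if they differ by a permutation of the colors.
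\end{defn}

\begin{lemma}\label{lem:colorings}
\begin{enumerate}
\item Any two colorings compatible with $T$ are equivalent.
\item Every coloring is compatible with some triangulation.
\item There are $A_n$ equivalence classes of colorings if $n$ is odd, and $A_n-1$ if $n$ is even.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The colors of one triangle determine those of the adjacent triangles.

(2) If some color occurs at only one corner, draw all the diagonals from that corner. This covers $m=3$. Otherwise, pick a corner whose two neighbors have different colors. One exists, since a coloring cannot have period $2$. Cut this corner off along the diagonal joining its neighbors. The smaller polygon still carries all three colors, and we use induction.

(3) The maps $\Z/m\to\{1,\omega,\omega^2\}$ with distinct adjacent values are the closed walks of length $m$ on a triangle. The adjacency matrix has eigenvalues $2,-1,-1$, so there are $2^m+2(-1)^m=6A_n$ of them. The six permutations of the colors act freely. The non-surjective maps form one orbit if $m$ is even, and there are none if $m$ is odd.
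\end{proof}

\subsection{The cubic family}

A smooth function $F(q,v)$ on $\C\times\R^N$ \emph{generates} the set
\[
\{(q,\pa_qF(q,v))\mid \pa_vF(q,v)=0\}\subset T^*\C.
\]
We will not need any transversality condition. Below, fractional powers are principal values.

\begin{lemma}\label{lem:cubic}
Let $\chi$ be compatible with $T$. There are smooth functions $\tau_a\colon\R\to\R$ with bounded derivatives such that
\begin{equation}\label{eq:Q}
Q=\chi(a)\,\bigl(h+i\tau_a(s)\bigr)^{2/3}\quad\text{on }H_a
\end{equation}
defines a smooth map $Q\colon\C\to\C$, and $F(q,v)=\frac12\re(v^3-3Q(q)v)$, $v\in\C$, generates $L_T$.
\end{lemma}

\begin{proof}
Let $\tau\colon G\to[0,\infty)$ be the distance to the nearest node, smoothed near the midpoints of the finite edges and kept positive there. On an edge between $H_a$ and $H_b$, put $\tau_a=\tau$ if $\chi(b)=\omega\chi(a)$, and $\tau_a=-\tau$ otherwise. The three half-planes at a node have three different colors, so the sign of $\tau_a$ changes at each node of $G_a$. Thus $\tau_a$ is a smooth function of $s$, and $|\tau_a'|=1$ near $\pm\infty$.

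Clearly $Q$ is smooth where $h>0$. Consider an open edge between $H_a$ and $H_b$, named so that $\chi(b)=\omega\chi(a)$. On the side of $H_b$ we have
\[
Q=\chi(a)\,\omega\,(h-i\tau)^{2/3}=\chi(a)\,(-h+i\tau)^{2/3}.
\]
Since $\tau>0$ and $h$ continues across the edge as $-h$, this is the smooth continuation of the formula on $H_a$. Near a node $\nu$, the function $h+i\tau_a(s)$ is $\zeta_a-\zeta_a(\nu)$ or its conjugate. So in a standard chart $Q$ is real linear on each of the three sectors. Being smooth across the edges, it is linear near $\nu$.

The equation $\pa_vF=0$ reads $v^2=Q(q)$. Away from the nodes $Q\ne0$, so it has two smooth local solutions. They satisfy $v^3=\pm(h+i\tau_a)$, and the critical values are $-\re v^3=\mp h$. Hence they generate the covectors $\mp dh$. Over a node the only solution is $v=0$, which generates the zero covector.
\end{proof}

\section{Intersections with conormals}\label{sec:intersect}

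In this section we prove Theorem~\ref{thm:intersect}, after recalling two classical lemmas with their proofs.

\subsection{Hamiltonian diffeomorphisms}

\begin{lemma}\label{lem:compose}
Suppose that $F(q,v)$ generates $L$ and that $\phi$ is a compactly supported Hamiltonian diffeomorphism of $T^*\C$. Then $\phi(L)$ is generated by a function
\[
F\bigl(q+B(\xi),v\bigr)-\xi\cdot\eta+S(q,\xi,\eta)
\]
with auxiliary variables $v$ and $\xi,\eta\in\R^{2k}$, where $B$, $S$, and their first derivatives are bounded.
\end{lemma}

\begin{proof}
First let $\phi(q,p)=(q',p')$ be $C^1$-close to the identity. Then $(q',p)$ are global coordinates on $\R^4$, and the $1$-form $(p'-p)\cdot dq'+(q-q')\cdot dp$ is closed and compactly supported. A primitive $S(q',p)$ is therefore bounded, has bounded derivatives, and satisfies
\[
p'=p+\pa_1S(q',p),\qquad q=q'+\pa_2S(q',p).
\]
Consider $F(q'+\xi,v)-\xi\cdot\eta+S(q',\eta)$ with $\xi,\eta\in\R^2$. Its derivatives in $v,\xi,\eta$ vanish exactly when
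\[
\pa_vF(q'+\xi,v)=0,\qquad \eta=\pa_qF(q'+\xi,v),\qquad \xi=\pa_2S(q',\eta),
\]
and its derivative in $q'$ is then $\eta+\pa_1S(q',\eta)$. Taking $(q,p)=(q'+\xi,\eta)$, we see that it generates $\phi(L)$.

A general $\phi$ is a composition of $k$ such maps. Iteration gives a function of the stated form, except that $B(\xi)=\xi_1+\dots+\xi_k$ is unbounded. Whatever $B$ is, the vanishing of the $\eta$-derivative reads $\xi=\pa_\eta S$, and this confines $\xi$ to a fixed ball. So we may cut $B$ off outside a larger ball without changing the generated set.
\end{proof}

\subsection{Saddle points}

\begin{lemma}\label{lem:saddle}
Let $g$ be a smooth function on a Euclidean space $E$ such that $\{|\nabla g|\le1\}$ is compact. Let $E_+,E_-\subset E$ be the images of $\R^j\times\{0\}$ and $\{0\}\times\R^l$ under a homeomorphism $\R^j\times\R^l\to E$, where $l\ge1$. If $g$ is bounded below on $E_+$ and tends to $-\infty$ at infinity on $E_-$, then $g$ has a critical point.
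\end{lemma}

\begin{proof}
Suppose not. Then $|\nabla g|$ has a positive lower bound, so the flow of $-\nabla g/|\nabla g|^2$ exists for all time and lowers $g$ at unit speed. Let $\mu=\inf_{E_+}g$, and let $\Delta\subset E_-$ be the image of a ball about $0\in\R^l$, so large that $g<\mu$ on $\pa\Delta$. The flow keeps $\pa\Delta$ in $\{g<\mu\}$ and eventually carries all of $\Delta$ there. Hence $\pa\Delta$ is null-homotopic in $\{g<\mu\}\subset E-E_+$. But $E-E_+$ retracts onto the sphere $\pa\Delta$, which is not contractible.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:intersect}}

Let $\chi$ be compatible with $T$ and let $\chi(a)=\chi(b)$. After permuting the colors, we may assume that $\chi(a)=\chi(b)=1$. Take $F$ from Lemma~\ref{lem:cubic}, apply Lemma~\ref{lem:compose}, and restrict the resulting family to $\gamma$:
\[
g(t,v,\xi,\eta)=\tfrac12\re\bigl(v^3-3Q(q)v\bigr)-\xi\cdot\eta+S(\gamma(t),\xi,\eta),
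\qquad q=\gamma(t)+B(\xi).
\]
A critical point of $g$ gives a point of $\phi(L_T)$ over $\gamma(t)$ that annihilates $\gamma'(t)$, i.e., a point of $\phi(L_T)\cap N_\gamma$. So it suffices to check the hypotheses of Lemma~\ref{lem:saddle}. All the estimates below are uniform in $\xi$ and $\eta$.

\vskip.1in\noindent
\emph{Step 1: The ends of $\gamma$.} Let $|t|$ be large. Since $B$ is bounded, $q$ lies in the sector $H_c$, where $c=a$ or $b$, with $r=|t|+O(1)$ and $\theta-\theta_c=O(|t|^{-1})$. There $Q=Z^{2/3}$ with $Z=h+i\tau_c(s)$. We claim that at $q$,
\begin{equation}\label{eq:asymp}
Z=t^2+O(|t|),\qquad dZ=O(|t|),\qquad \re dZ(\gamma'(t))=2t+O(1).
\end{equation}
Indeed, \eqref{eq:end} gives $h=t^2+O(|t|)$ and $\psi_c(s)=O(|t|)$, and both functions have differentials of size $O(|t|)$. Since $\tau_c\circ\psi_c^{-1}$ has bounded derivative, the first two estimates follow. For the third, $h(\gamma(t))=t^2$ gives $dh(\gamma'(t))=2t$ at the point $\gamma(t)$, and the second derivatives of $h$ in the sector are bounded by homogeneity.

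\vskip.1in\noindent
\emph{Step 2: The set $\{|\nabla g|\le1\}$ is compact.} On this set, the $v$-derivative gives $v^2=Q(q)+O(1)$. For large $|t|$ it follows that $v=\pm Z^{1/3}(1+O(|t|^{-4/3}))$. Since $dQ=\frac23Z^{-1/3}dZ$, we get from \eqref{eq:asymp} that
\begin{align*}
\pa_tg&=-\tfrac32\re\bigl(v\,dQ(\gamma'(t))\bigr)+O(1)\\
&=\mp\re\Bigl(\bigl(1+O(|t|^{-4/3})\bigr)\,dZ(\gamma'(t))\Bigr)+O(1)=\mp2t+O(1).
\end{align*}
Hence $t$ is bounded on the set, and therefore so are $q$ and $v$. Then $\pa_\eta g=-\xi+O(1)$ and $\pa_\xi g=-\eta+O(1)$, so $\xi$ and $\eta$ are bounded as well.

\vskip.1in\noindent
\emph{Step 3: The sets $E_\pm$.} In the $v$-plane, let $R_+$ be the union of the two closed rays with arguments $\frac{2\pi}3$ and $\frac{4\pi}3$, and let $R_-$ be the union of those with arguments $\frac\pi3$ and $\pi$. Then $v^3=\pm|v|^3$ on $R_\pm$. The rays of $R_+$ and $R_-$ alternate around the origin, so a homeomorphism of $\C$ takes $R_+$ and $R_-$ to the two coordinate axes. Consequently
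\[
E_+=\{t\in\R,\ v\in R_+,\ \eta=-\xi\},\qquad
E_-=\{t=0,\ v\in R_-,\ \eta=\xi\}
\]
are positioned as in Lemma~\ref{lem:saddle}.

On $E_-$ the point $q$ is bounded, so
\[
g=-\tfrac12|v|^3-|\xi|^2+O(1+|v|),
\]
which tends to $-\infty$ at infinity. On $E_+$ we have
\[
g=\tfrac12|v|^3-\tfrac32\re\bigl(Q(q)v\bigr)+|\xi|^2+O(1).
\]
For large $|t|$, \eqref{eq:asymp} gives $|\arg Q(q)|\le\frac\pi6$, and so $\re(Q(q)v)\le0$ for $v\in R_+$. For the remaining $t$, $Q(q)$ is bounded and the cubic term dominates. Thus $g$ is bounded below on $E_+$, and Lemma~\ref{lem:saddle} applies. \qed

\section{Distinguishing the fillings}\label{sec:distinguish}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Using Lemma~\ref{lem:colorings}(2), choose a compatible triangulation $T$ for each equivalence class of colorings. By Lemmas~\ref{lem:surfaces}, \ref{lem:transfer}, and~\ref{lem:colorings}(3), the surfaces $\iota^{-1}(L_T)$ are smoothly isotopic exact Lagrangian fillings of $\Lambda_n$, and their genus and number are as stated.

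Let $T$ and $T'$ be chosen for inequivalent colorings $\chi$ and $\chi'$. Suppose that their fillings are joined by an isotopy $j_\kappa\colon L\to\R\times\R^3$ of exact Lagrangian fillings, with velocity $X_\kappa$. Write $j_\kappa^*\lambda=df_\kappa$, where $f_\kappa$ vanishes on the cylindrical end. By Cartan's formula, the $1$-form $d\lambda(X_\kappa,dj_\kappa(\cdot))$ on $L$ is the differential of the compactly supported function $\pa_\kappa f_\kappa-\lambda(X_\kappa)$. Extending these functions to $\R\times\R^3$ gives a compactly supported Hamiltonian isotopy that carries the first filling to the second. Transport it by $\iota$ and extend it by the identity. We obtain a compactly supported Hamiltonian diffeomorphism $\phi$ of $T^*\C$ with $\phi(L_T)=L_{T'}$.

By Lemma~\ref{lem:colorings}(1), $\chi$ is not compatible with $T'$, so $T'$ has a diagonal $ab$ with $\chi(a)=\chi(b)$. Lemma~\ref{lem:disjoint} gives an $ab$-line $\gamma$ with $L_{T'}\cap N_\gamma=\varnothing$. But $\phi(L_T)\cap N_\gamma\ne\varnothing$ by Theorem~\ref{thm:intersect}, a contradiction.
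\end{proof}

The cubic family cannot separate two triangulations that are compatible with the same coloring. This leaves the following question.

\begin{q}
Can the Catalan bound of \cite{P,STWZ} also be proved with explicit generating families?
\end{q}

\end{document}
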